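\documentstyle[pre,aps,multicol]{revtex}

\begin{document}

\tightenlines

\title{Threshold and Subcritical Coiling of Twisted Vortex Filaments in Oscillatory Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The coiling of a uniformly twisted vortex filament of the complex
Ginzburg-Landau equation is treated analytically. An exact reduction
expresses the critical twist as the envelope of a family of straight lines.
Near the relaxational limit, matched asymptotic expansions give the
threshold, pitch and frequency in closed form, together with a nonlocal
equation of motion for the filament. In this limit the Hopf bifurcation is
subcritical, the helices are unstable, and coiling does not saturate. The
rod-like sequence of stable coils and supercoils found in simulations is
therefore not universal.
\end{abstract}

\begin{multicols}{2}

\narrowtext

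Many chemical, hydrodynamic and biological media oscillate spontaneously.
Their slow modulations obey the complex Ginzburg-Landau equation (CGLE)
\cite{AK},
\begin{equation}
\label{cgle}
\partial_t A = A+(1+i\alpha)\nabla^2A-(1+i\beta)|A|^2A \;,
\end{equation}
which we consider for $1+\alpha\beta>0$. In two dimensions a zero of $A$
emits a spiral wave with a selected wavenumber $k_{\rm s}$. In three
dimensions the zeros form filaments, along which the phase can be twisted by
an angle $\gamma$ per unit length.

At lowest order in gradients a filament moves by curvature and ignores its
twist \cite{GOG}. Rousseau, Chat\'e and Kapral \cite{RCK} discovered in
simulations that a straight filament nevertheless coils above a critical
twist $\gamma_{\rm c}(\alpha,\beta)$. They observed a supercritical Hopf
bifurcation to stable helices, then a second one to supercoils, and left the
calculation of $\gamma_{\rm c}$ as an open problem. Stability boundaries have
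since been computed numerically, with twist \cite{NOGG} and without
\cite{ABK}, and the coiled states have been surveyed further \cite{RCK2}. To
our knowledge, neither the threshold nor the direction of the twist-induced
bifurcation has been derived analytically from (\ref{cgle}).

In this Letter we obtain both near the line $\alpha=\beta$, after an exact
reduction that holds for all $(\alpha,\beta)$. Let
$q=(\beta-\alpha)/(1+\alpha\beta)$. For $q\to0$ at fixed $\alpha$, in a
laterally unbounded medium, we find
\begin{equation}
\label{main}
\gamma_{\rm c}=1.625\,\frac{k_{\rm s}}{\sqrt{|q|}}
\left[1+0.157\,|q|+O(q^2)\right] .
\end{equation}
The critical helix has axial wavenumber and frequency
\begin{equation}
\label{pitch}
\gamma_{\rm h}\simeq0.977\,|q|^{3/2}k_{\rm s}\;,\quad
\omega_{\rm h}\simeq1.409\,(1+\alpha^2)|q|^3k_{\rm s}^2\;.
\end{equation}
It bifurcates toward {\it smaller} twist, with radius
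\begin{equation}
\label{radius}
R^2\simeq3.05\,(1-\gamma/\gamma_{\rm c})/(qk_{\rm s})^2\;.
\end{equation}
All these constants follow from the root of one elementary equation. Unstable
helices exist down to $\gamma\simeq k_{\rm s}$, far below $\gamma_{\rm c}$,
and a coil that passes this barrier expands without limit.

The analogous instability of excitable media \cite{HLW,HH} has been described
by a phenomenological ribbon model, in which it is supercritical \cite{EHH},
and by a gradient expansion whose coefficients must be computed numerically
\cite{DV}. As stressed in \cite{EHH}, a truncated gradient expansion is not
controlled at a finite critical wavenumber. We expand in $q$ instead and keep
the nonlocal interaction of the filament with itself. The method is that
developed for planar spirals by Hagan \cite{H}, Pismen and Nepomnyashchy
\cite{PN}, and Aguareles, Chapman and Witelski \cite{ACW}. As in those works,
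the matching is a systematic expansion without rigorous bounds on the
remainders. The properties of the helices of the resulting filament equation
are then proved.

We first remove as many parameters as possible. By reflection we may take
$\gamma>0$ and a phase that winds as $\gamma z-\theta$. Hagan's scaling
\cite{H} reduces the planar spiral to a profile $U_{\rm s}$ and a wavenumber
$k_*$ that depend on $q$ only, with
$k_{\rm s}^2=k_*^2/[1-\alpha q(1-k_*^2)]$. Set
\[
a^2=\frac{1-\alpha q(1-k_*^2)}{1-\gamma^2}\;,\qquad \hat\gamma=a\gamma\;,
\]
so that $\hat\gamma/k_*=\gamma/(k_{\rm s}\sqrt{1-\gamma^2})$. Write
$A=a^{-1}\sqrt{1-\alpha q}\,e^{i(\omega_{\rm f}t+\gamma z)}U$, where
$\omega_{\rm f}$ is the frequency of the straight twisted scroll. With
lengths in units of $a$ and times in units of $a^2/(1+\alpha^2)$,
Eq.~(\ref{cgle}) becomes
\begin{eqnarray}
(1-i\alpha)\partial_tU&=&\nabla^2U+2i\hat\gamma\,\partial_zU-iqk_*^2U
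\nonumber\\
&&+(1+iq)(1-|U|^2)U\;.
\label{red}
\end{eqnarray}
The straight filament is $U=U_{\rm s}$ for every $\alpha$ and $\hat\gamma$.

Perturb the pair $(U,\bar U)$ by $(U_+,U_-)\,e^{\lambda t+ikz}$, and let
${\cal L}_q$ be the planar linearization of the right-hand side of
(\ref{red}). Then
\begin{equation}
\label{eig}
{\cal L}_q(U_+,U_-)=\left((s+d)U_+,\,(s-d)U_-\right),
\end{equation}
where
\[
s=\lambda+k^2\;,\qquad d=2\hat\gamma k-i\alpha\lambda\;.
\]
For a neutral mode, $\lambda=-i\omega$, the number
$d=2\hat\gamma k-\alpha\omega$ is real. Let ${\cal N}_q$ be the set of real
triples $(k,\omega,d)$, $k>0$, for which (\ref{eig}) has a bounded solution
with $s=k^2-i\omega$. This set depends neither on $\alpha$ nor on the twist.
The smallest twist at which such a mode is neutral is therefore, exactly,
\begin{equation}
\label{env}
\hat\gamma_{\rm c}(\alpha,q)=\inf_{{\cal N}_q}\frac{|d+\alpha\omega|}{2k}\;.
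\end{equation}
One spectral problem thus gives the threshold along a whole curve of constant
$q$. On an interval of $\alpha$ where $\hat\gamma_{\rm c}>0$, none of the
linear functions $d+\alpha\omega$ changes sign, so $\hat\gamma_{\rm c}$ is
{\it concave} in $\alpha$. Where it is differentiable and the infimum is
attained, the phase velocity of the critical mode is
$\omega/k=2\,\partial\hat\gamma_{\rm c}/\partial\alpha$ at fixed $q$.

We now let $q\to0$, taking $q>0$ by complex conjugation. The inverse screening
length $\epsilon=qk_*$ is then of order $e^{-\pi/2q}$, as found in \cite{H}
and proved in \cite{ABS}. We expand first in $\epsilon$ and then in $q$.
Write $U=fe^{i\chi}$. At distances $\rho\gg1$ from the filament the
derivatives of $f$ are negligible, and (\ref{red}) gives
\begin{eqnarray*}
1-f^2&=&|\nabla\chi|^2+2\hat\gamma\,\partial_z\chi+\alpha\,\partial_t\chi\;,\\
\partial_t\chi&=&\nabla^2\chi+q(1-f^2-k_*^2)\;.
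\end{eqnarray*}
The Cole-Hopf field $H=e^{q\chi}$ therefore obeys the linear equation
\begin{equation}
\label{outer}
(1-\alpha q)\partial_tH=\nabla^2H+2q\hat\gamma\,\partial_zH-\epsilon^2H\;.
\end{equation}
The straight filament is $H=e^{-q\theta}K_{iq}(\epsilon\rho)$.

The core supplies the boundary condition for (\ref{outer}). Let
$\mbox{\boldmath$\xi$}=(\rho,\theta)$ be the position in the plane normal to
the filament, ${\bf v}$ the normal velocity and $\mbox{\boldmath$\kappa$}$ the
curvature vector. Up to powers of $q$, the velocity, curvature and twist are
of order $\epsilon$. To first order, $\Psi=e^{i\hat\gamma z}U$ satisfies in
this plane
\[
\nabla^2\Psi+[(1-i\alpha){\bf v}-\mbox{\boldmath$\kappa$}]\cdot\nabla\Psi
+(1+iq)(1-|\Psi|^2)\Psi=0\;.
\]
As in \cite{GOG}, the factor
$\exp(i\alpha{\bf v}\cdot\mbox{\boldmath$\xi$}/2)$ removes $\alpha$. What
remains is the static core plus a dipolar correction driven by
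${\bf u}={\bf v}-\mbox{\boldmath$\kappa$}$. The homogeneous dipolar problem
has two solutions regular at the origin, and excluding exponential growth
leaves only the translation. The correction is thus unique up to a shift of
the core.

For $1\ll\rho\ll1/\epsilon$, the field $h=e^{q\arg\Psi}=e^{q\hat\gamma z}H$,
with this factor removed, obeys $\nabla^2h+{\bf u}\cdot\nabla h=0$. The
static solution is $h_0=e^{-q\theta}\cos\sigma$, with
$\sigma=q\ln(\rho/\rho_0)$. Writing planar vectors as complex numbers, we have
${\bf u}\cdot\nabla h_0=e^{-q\theta}\,{\rm Re}
[iq\,u\,e^{i(\sigma-\theta)}/\rho]$. Solving to first order and restoring the
factor gives
\begin{eqnarray}
h&\propto&e^{-q\theta}\Big\{
\Big(1+\frac{q\alpha}{2}{\bf v}\cdot\mbox{\boldmath$\xi$}\Big)\cos\sigma
\nonumber\\
&&\qquad-\frac{\rho}{4}\,{\rm Re}\left[ue^{-i\theta}
(e^{i\sigma}-\mu e^{-i\sigma})\right]\Big\}\;.
\label{inner}
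\end{eqnarray}
The core enters only through the constants $\rho_0(q)$ and $\mu(q)$.

For small $q$ these are fixed by the vortex $f_0(\rho)e^{-i\theta}$ of the
real Ginzburg-Landau equation. Multiplying its radial equation by $f_0$ and
integrating gives, for large $\rho$,
\[
\int_0^\rho\!f_0^2(1-f_0^2)\,r\,dr\simeq
\int_0^\rho\!\Big(f_0'^2+\frac{f_0^2}{r^2}\Big)r\,dr
\simeq\ln\frac{\rho}{\rho_0}\;.
\]
The constant is indeed $\rho_0$, because the static phase obeys
$(\rho f^2\chi')'=-q\rho f^2(1-f^2)$ and must match $\rho\chi'=-\tan\sigma$.
Next write $\mu=(\rho_1/\rho_0)^{2iq}$. For real $u$ and $q\to0$, the phase
correction in the second line of (\ref{inner}) is
$-\frac12u\rho\ln(\rho/\rho_1)\sin\theta$. Green's identity with the
translation modes on a disk of radius $\rho$, which is Neu's solvability
condition \cite{Neu}, equates $\ln(\rho/\rho_1)+\frac12$ to the second
integral above. Hence $\rho_1=e^{1/2}\rho_0$ and
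\begin{equation}
\label{mu}
\mu=1+iq+O(q^2)\;.
\end{equation}
Finally, matching $\cos\sigma$ to $K_{iq}(\epsilon\rho)$ gives Hagan's
selection rule,
\begin{equation}
\label{select}
(\epsilon\rho_0/2)^{2iq}=-\Gamma(1+iq)/\Gamma(1-iq)\;,
\end{equation}
that is $\epsilon\rho_0\simeq2e^{-C-\pi/2q}$, with $C$ Euler's constant.

The dispersion relation of bending modes now follows. Displace the filament
by an infinitesimal $W=x_1+ix_2\propto e^{\lambda t+ikz}$, so that $u=sW$.
The point $({\bf r},z)$ lies in the normal plane of the filament point at
height $z+\partial_z{\bf W}\cdot{\bf r}$. This tilt and the term in $\alpha$
together give a transverse phase gradient
$\hat\gamma\,\partial_zW+\alpha\,\partial_tW/2=i\,d\,W/2$. By (\ref{inner}),
$\delta H=e^{-q\theta}\,{\rm Re}[We^{-i\theta}Y(r)]$ with
\begin{eqnarray}
Y&=&-\frac{iq}{r}e^{i\sigma}-\frac r4(s-iqd)e^{i\sigma}\nonumber\\
&&+\frac r4(\mu s+iqd)e^{-i\sigma}+\epsilon^2Y_0\;.
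\label{Yin}
\end{eqnarray}
The last term comes from shifting the $O(\epsilon^2)$ part of the spiral and
does not depend on $s$ or $d$.

The solution of (\ref{outer}) with bounded phase perturbation is
$Y\propto K_\nu(pr)$, where $\nu=1-iq$ and
\[
p^2=\epsilon^2P\;,\qquad P=1+(s-iqd)/\epsilon^2\;.
\]
For small argument,
\[
K_\nu(pr)\propto r^{-\nu}\Big(1+\frac{p^2r^2}{4iq}\Big)
+\frac{\Gamma(-\nu)}{\Gamma(\nu)}\Big(\frac p2\Big)^{2\nu}r^\nu\;.
\]
With $\Gamma(-\nu)=i\Gamma(1+iq)/q\nu$ and (\ref{select}), this reads
\begin{equation}
\label{Yout}
Y=-\frac{iq}{r}e^{i\sigma}-\frac{\epsilon^2r}{4}
\Big(Pe^{i\sigma}+\frac{P^\nu}{\nu}e^{-i\sigma}\Big)\;.
\end{equation}
A rigid translation, $s=d=0$, identifies $Y_0$. The terms in $re^{i\sigma}$ of
(\ref{Yin}) and (\ref{Yout}) then agree identically, and those in
$re^{-i\sigma}$ require
\begin{equation}
\label{disp}
\nu(1+\mu)\,s=\epsilon^2\left[1+\nu(P-1)-P^\nu\right].
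\end{equation}
This holds to all orders in $q$. The bracket is quadratic in $P-1$, so that
$\lambda\simeq-k^2$ for weak twist and long waves, which is the law of
\cite{GOG}.

To locate the threshold, put $y=qd/\epsilon^2$, $P_0=1-iy$ and
$F(P)=P\ln P-P+1$. The bracket in (\ref{disp}) is
$iqF(P)+\frac12q^2P\ln^2P+O(q^3)$, while $\nu(1+\mu)=2-iq+O(q^2)$. Iterating
once with $P=P_0+s/\epsilon^2$ gives
\begin{equation}
\label{sexp}
\frac{s}{\epsilon^2}=\frac{iq}{2}F(P_0)-\frac{q^2}{4}(iy+\ln P_0)+O(q^3)\;.
\end{equation}
For real $y$ we have $F(P_0)=-N-iG$, where
\begin{eqnarray*}
G(y)&=&\arctan y-y+{\textstyle\frac12}y\ln(1+y^2)\;,\\
N(y)&=&y\arctan y-{\textstyle\frac12}\ln(1+y^2)\;.
\end{eqnarray*}
The neutral modes are thus
\[
\frac{k^2}{\epsilon^2}\simeq\frac q2G-\frac{q^2}{8}\ln(1+y^2)\;,\qquad
\frac{\omega}{\epsilon^2}\simeq\frac q2N\;.
\]
Since $\alpha\omega/d=O(q^2)$, Eq.~(\ref{env}) becomes
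\[
\frac{\hat\gamma_{\rm c}}{k_*}=\min_{y}\frac{y}{\sqrt{2qG}}
\Big[1+\frac{q\ln(1+y^2)}{8G}+O(q^2)\Big]\;.
\]
At leading order the minimum lies where $yG'=2G$, that is
\begin{equation}
\label{yc}
\ln(1+y^2)=4\,(1-y^{-1}\arctan y)\;.
\end{equation}
There is one positive root, because $(yG'-2G)''=y(1-y^2)/(1+y^2)^2$ changes
sign once. It is $y_{\rm c}=3.1764$, where $G=1.9106$ and $N=2.8177$. The
square bracket there equals $1+q/2y_{\rm c}+O(q^2)$. Returning to the units
of (\ref{cgle}) gives (\ref{main}) and (\ref{pitch}).

No other mode becomes unstable first. To see this, keep
\[
V=2\sqrt q\,\hat\gamma/k_*
\]
bounded and suppose ${\rm Re}\,\lambda\ge0$. Once the radial phase of the
spiral is factored out, the coefficients of ${\cal L}_q$ tend uniformly to
those of ${\cal L}_0$. This operator is symmetric and nonpositive, and its
only bounded null vectors are the phase shift and the translations
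\cite{DFK}. The scalar product of (\ref{eig}) with the normalized mode gives
\[
\lambda(1-i\alpha j)=
-\left(\langle-{\cal L}_0\rangle+k^2\right)[1+o(1)]+o(1)\;,
\]
where $j=\|U_+\|^2-\|U_-\|^2$ lies in $[-1,1]$. Hence $\lambda$ and $k$ are
small, $|p|\ll1$, and the matching applies. Moreover
${\rm Re}\,p^2\ge\epsilon^2+k^2$, so the far-field waves are stable and the
outer solution with azimuthal number $m\ge0$ is $K_{m-iq}(pr)$. Negative $m$
follows by conjugation.

For $m\ge2$ the core solution grows like $r^m$, since it cannot be bounded,
and it does not match $K_{m-iq}$. For $m=0$ the matching requires $P^{iq}=1$,
hence $P=1$. This is the damped phase wave
$(1-\alpha q)\lambda=-k^2+2iq\hat\gamma k$.

For $m=1$ we must check that (\ref{disp}) has no unstable root besides
(\ref{sexp}). From here on lengths are in units of $1/\epsilon$ and times in
units of $1/\epsilon^2$. As $|\lambda|$ and $k^2$ are at most $|s|$,
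\[
q|d|\le q|\alpha s|+V\sqrt{|s|/q}\;.
\]
If $|s|\gg1/q$, then $P\simeq s$ and (\ref{disp}) requires $P^{-iq}\simeq-1$.
So $s$ is exponentially large, and this condition holds up to $O(q)$. It makes
$p$ comparable to the inverse core size, which was excluded above. If
$|s|=O(1/q)$, Eq.~(\ref{disp}) gives $|s|=O(q|P|\ln|2P|)$. Then
$|P-1|\le o(|P|)+O(\sqrt{|P|\ln|2P|})$, so $P$ is bounded and (\ref{sexp})
applies.

We turn to displacements as large as the screening length. At that distance
$\sigma\simeq\pi/2-q\Lambda$, with $\Lambda=\ln(2e^{-C}/\rho)$. To leading
order in $q$ the field $h$ is single-valued, and (\ref{inner}) reduces to
\begin{equation}
\label{law}
h\to b\,(\Lambda+{\bf g}\cdot\mbox{\boldmath$\xi$})\;,\qquad
{\bf v}=\mbox{\boldmath$\kappa$}+2q\,{\bf t}\times{\bf g}\;,
\end{equation}
where ${\bf t}$ is the tangent. The filament is a line source for
(\ref{outer}). Its strength $b$ adjusts so that no constant is added to
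$\Lambda$, and the regular gradient ${\bf g}$ moves it. This extends to curved
filaments the planar law of \cite{ACW}.

The scales (\ref{pitch}) call for the variables $Z=\sqrt q\,z$ and $T=qt$, in
which the slope of the filament is $O(\sqrt q)$. We factor
$\exp[\int(E-1)\,dt/(1-\alpha q)]$ out of $H$, where $E(T)-1$ measures the
frequency shift of the scroll. Up to $O(q)$, Eq.~(\ref{outer}) becomes
\[
(E-V\partial_Z-\nabla_\perp^2)H=2\pi b(Z)\,\delta({\bf r}-{\bf W})\;,
\]
where $b$ no longer includes the factor $e^{q\hat\gamma z}$. This is a heat
equation in $Z$, solved by
\[
H=\int_0^\infty\!\frac{d\tau}{2\tau}\,b(Z+V\tau)\,
e^{-E\tau-|{\bf r}-{\bf W}(Z+V\tau)|^2/4\tau}\;.
\]
Define $\Delta=W(Z+V\tau)-W(Z)$ and the weight
\[
w=\frac{b(Z+V\tau)}{b(Z)}\exp\Big(-E\tau-\frac{|\Delta|^2}{4\tau}\Big)\;.
\]
Across the tilted normal plane, the factor $e^{q\hat\gamma z}$ that converts
$H$ into $h$ varies as
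$\exp(-V\partial_Z{\bf W}\cdot\mbox{\boldmath$\xi$}/2)$. Hence
\[
h\propto\int_0^\infty\!\frac{d\tau}{2\tau}\,w\,
\exp\Big[-\frac{\rho^2}{4\tau}+
\frac{\mbox{\boldmath$\xi$}\cdot({\bf\Delta}-V\tau\,\partial_Z{\bf W})}{2\tau}
\Big]\;.
\]
For a straight filament $w=e^{-\tau}$, and the integral is
$K_0(\rho)\simeq\Lambda$. Comparison with (\ref{law}) as $\rho\to0$ thus
yields the closed system
\begin{eqnarray}
\partial_TW&=&\partial_Z^2W+\frac i2\int_0^\infty\!w\,
(\Delta-V\tau\,\partial_ZW)\frac{d\tau}{\tau^2}\;,
\label{fil}\\
0&=&\int_0^\infty(w-e^{-\tau})\frac{d\tau}{\tau}\;.
\label{con}
\end{eqnarray}
Its only parameter is $V$. For $W\propto e^{i\tilde kZ}$, its linearization
has the growth exponent $-\tilde k^2+\frac i2F(1-iV\tilde k)$. This agrees
with (\ref{sexp}), which was obtained from the multivalued outer field.

Helices of any radius, $W=R(T)\,e^{i[\tilde kZ-\phi(T)]}$, reduce this system
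exactly to an ordinary differential equation. By screw symmetry $b$ is
uniform. Helices with $\tilde k<0$ always shrink, since both terms of
(\ref{fil}) then point inward. For $y=V\tilde k>0$ put
\[
x=y\tau,\quad n=\frac{R^2y}{4},\quad
\varphi=\frac{2(1-\cos x)}{x^2},\quad\psi=\frac{\sin x}{x}.
\]
Then $w=\exp[-x(E/y+n\varphi)]$, and
\begin{equation}
\label{Rdot}
\frac1R\frac{dR}{dT}=-\tilde k^2+\frac y2I\;,\qquad
I=\int_0^\infty\!w\,(1-\psi)\frac{dx}{x}\;.
\end{equation}
The integral in (\ref{con}) decreases with $E$, diverges as $E\to0$, and is
nonpositive at $E=1$. It therefore fixes a unique $E(n)\in(0,1]$.

The central fact is that, for every $y>0$, {\it $I$ increases strictly and
without bound with $R$}. Let $\langle\cdot\rangle$ be the average with weight
$w\,dx$, and $\tilde\varphi=\varphi-\langle\varphi\rangle$. Differentiating
(\ref{con}) gives $dE/dn=-y\langle\varphi\rangle$, so that
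$dw/dn=-x\tilde\varphi\,w$ and $dI/dn=\int w\tilde\varphi\,\psi\,dx$. The
identity $2\psi=\varphi+(x\varphi)'$, together with
$\int w\tilde\varphi\,dx=0$, turns this into
\begin{equation}
\label{dI}
2\frac{dI}{dn}=\int_0^\infty\!w\tilde\varphi^2dx
+\int_0^\infty\!w\tilde\varphi\,(x\tilde\varphi)'dx\;.
\end{equation}
The first term is positive. For the second, set $\zeta=x\tilde\varphi$ and
$\eta=E/y+n\langle\varphi\rangle>0$, so that $w=e^{-\eta x-n\zeta}$. The
function $\Phi(\zeta)=\int_0^\zeta te^{-nt}dt$ is nonnegative for either sign
of $\zeta$. The second term equals
\[
\int_0^\infty\!\frac{e^{-\eta x}}{x}\frac{d\Phi(\zeta)}{dx}\,dx
=\int_0^\infty\!\Phi(\zeta)\,e^{-\eta x}\,\frac{1+\eta x}{x^2}\,dx\ge0\;.
\]
The boundary terms vanish, being $O(x)$ at the origin and $O(xe^{-Ex/y})$ at
infinity. Thus $dI/dn>0$.

To show that $I$ is unbounded, use (\ref{con}) to write
$I=\int_0^\infty(e^{-x/y}-w\psi)\,dx/x$. On $(0,\pi)$ we have
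$\varphi\ge4/\pi^2$, hence $w\psi\le e^{-4nx/\pi^2}$. Beyond $\pi$ we have
$w\le1$, and the positive lobes of $\psi/x$ contribute at most
$\sum_{m\ge1}2/(2\pi m)^2=1/12$. Frullani's integral then gives
\begin{equation}
\label{bound}
I\ge2\ln(Ry/\pi)-1/12\;,
\end{equation}
which completes the proof.

The bifurcation diagram of helices in (\ref{fil}) follows. If the wavenumber
$\tilde k$ is linearly unstable, no steady helix has that pitch, and $R$ grows
without limit. If $\tilde k>0$ is linearly stable, there is exactly one steady
helix, and it is unstable: narrower coils straighten and wider ones run away.
Every branch is thus subcritical and has no fold. Taking $\tilde k=V$ in
(\ref{Rdot}) and (\ref{bound}) shows that a coil with $R>9/V^2$ runs away at
any $V>0$.

For small radius the growth rate (\ref{Rdot}) is
$-\tilde k^2+G(y)/2+\ell R^2$, with $\ell=(y^2/8)\,dI/dn$ at $n=0$. The
integrals are Laplace transforms of $\varphi\psi$, $\varphi$ and $\psi$, and
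give
\begin{equation}
\label{landau}
\ell=\frac{Q(2y)-2Q(y)}{16}-\frac{N(y)\arctan y}{4}\;,
\end{equation}
where $Q(y)=(y^2-1)\arctan y-y\ln(1+y^2)$. At threshold
$\ell=1.519-0.892=0.627$, and the linear growth rate is
$G(y_{\rm c})(\gamma/\gamma_{\rm c}-1)$. This gives (\ref{radius}).

Nor does saturation occur when the slope becomes of order one and (\ref{fil})
no longer applies. Let $c=\hat\gamma/k_*\simeq\gamma/k_{\rm s}$, and consider
a helix with $R\gg1$, unstretched wavenumber $k$ and tilt
$\vartheta=\arctan Rk$. By (\ref{outer}), $h$ is a screened Coulomb potential.
A unit length of filament at height $z'$ and distance $D$ contributes to $h/b$
the amount
\[
\frac{1}{2D}\exp\left[c(z'-z)-D\sqrt{E+c^2}\right].
\]
The nearby part of the helix acts as a straight tilted line. It gives
$K_0(\rho\sqrt{E+c^2\sin^2\vartheta})$ and no gradient. If the distant turns
contribute $M$, the first condition in (\ref{law}) requires
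\[
M={\textstyle\frac12}\ln(E+c^2\sin^2\vartheta)\;.
\]
Distant sources are exponentially weak unless $E\ll1$. So either
$c\sin\vartheta<1$, $E=1-c^2\sin^2\vartheta$ and $M=0$, or
$c\sin\vartheta>1$, $E\ll1$ and $M=\ln(c\sin\vartheta)$. In the second case
only sources almost directly above the observation point count. Their field is
$e^{cz}$ times a slowly varying function, whether $R$ is steady or drifts
slowly. Hence ${\bf g}$ is the normal projection of $cM\hat{\bf z}$, and
(\ref{law}) gives
\begin{equation}
\label{steep}
\frac{dR}{dt}=\sin\vartheta\left[2qc\,\ln_+(c\sin\vartheta)
-k\cos\vartheta\right],
\end{equation}
where $\ln_+=\max(\ln,0)$. At small slope this is (\ref{Rdot}) with
$I\simeq2\ln(Ry/2)$, consistent with (\ref{bound}).

The bracket in (\ref{steep}) increases with $\vartheta$. For $c<1$ these coils
shrink. For $c>1$ there is again one unstable radius, beyond which the coil
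expands with the limiting speed
$2(1+\alpha^2)q^2\gamma\ln(\gamma/k_{\rm s})$ in the units of (\ref{cgle}).
The straight filament is therefore only metastable in the whole range
$k_{\rm s}<\gamma<\gamma_{\rm c}$.

These results show where the analogy with elastic rods fails. A rod stops
coiling once it has shed enough twist, and the ribbon model \cite{EHH}
saturates in the same way. Here $\gamma_{\rm h}/\gamma_{\rm c}\simeq0.60\,q^2$,
so that writhe can absorb almost none of the link. The driving force comes
instead from the axial wave in the surrounding medium, whose wavenumber is
fixed. Coiling reduces $E$, which weakens the screening of the filament from
that wave and so increases the force. The helices found here are all unstable,
and so cannot give rise to the supercoiling transition of \cite{RCK}. The
examples shown there have $|q|=1.7$ and $3$, outside the range of our
expansion. Taken together with those simulations, Eq.~(\ref{radius}) implies
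that the onset of coiling changes character at intermediate $|q|$. We have not
located this change, and a numerical search for it would need boxes much wider
than $1/|q|k_{\rm s}$.

\end{multicols}

\end{document}
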